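# A short proof of the Kiwi–Nie theorem on the closure of the tame shift locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiwi and Nie proved that a tame non-Archimedean polynomial lies in the closure of the tame shift locus if and only if its Berkovich Julia set consists of classical points. We give an elementary proof in full generality. We replace the parameters by indeterminates and show, with one derivative estimate and the residue theorem, that all critical points of the resulting generic polynomial escape.

## 1. Introduction

Let $K$ be an algebraically closed field of characteristic $0$, complete for a nontrivial non-Archimedean absolute value. Its residue characteristic is arbitrary. Let $\mathrm{Poly}_d\cong K^{d-1}$ be the space of monic centered polynomials of degree $d\ge2$, with its metric topology. We write $f^n$ for the $n$-th iterate of $f$. The *filled Julia set* $\mathcal K(f)$ is the set of points of the Berkovich affine line with bounded orbit. The *Julia set* $\mathcal J(f)$ is its boundary.

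A polynomial is *tame* if its degree on every disc has absolute value $1$ in $K$, that is, if none of these degrees is divisible by the residue characteristic. This is the standard equivalent of asking that the ramification locus be a locally finite tree [Tr, §2.6]. The *tame shift locus* consists of the tame $f\in\mathrm{Poly}_d$ all of whose critical points escape to infinity.

**Theorem** (Kiwi–Nie [KN, Theorem A]). *Let $f\in \mathrm{Poly}_d$ be tame. Then $\mathcal J(f)\subset K$ if and only if $f$ is in the closure of the tame shift locus.*

### Previous work

Kiwi [Ki] described the parameter space of cubic polynomials over Puiseux series, and Trucco [Tr] developed the dynamics of tame polynomials. The only proof of the Theorem that I know is the original one, to which the recent paper [HNW] also refers.

In [KN], the "if" direction is deduced from a distance estimate of Trucco. The "only if" direction has four stages.

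1. Conjugacies between certain invariant trees are continued analytically to conjugacies between basins of infinity.
2. Such tree conjugacies are constructed along passive families.
3. An analytic curve on which the escaping critical points have constant Böttcher coordinates is obtained by normalizing an affinoid algebra.
4. Analytic removability forces a critical point to be active on this curve. The process is then repeated, using trimmed trees to keep the remaining non-escaping critical points in the Julia set.

### What is new

Our proof replaces all four stages by the computation with rational functions in §5. The key observation is that at the generic point of a parameter polydisc, differentiation in the parameters is a bounded operator, and tameness lets this bound pull back under the dynamics without loss (Lemma 7).

We use no conjugacies, Böttcher coordinates, invariant trees or affinoid algebras, and no induction on the number of critical points. We also give a short proof of the version of Trucco's estimate that we need. The only inputs are textbook facts about discs. In particular, the conjugacy theorems of [KN], which have independent interest, are neither used nor reproved.

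The proof gives slightly more than the Theorem. Suppose $\mathcal J(f)\subset K$, and perturb $f$ keeping the critical multiplicities fixed. Then, in every sufficiently small polydisc of such perturbations, *all parameters whose reduction avoids one hypersurface lie in the tame shift locus* (§4). The activity of Julia critical points [KN, Corollary B] follows at once.

Several ideas are borrowed. Lemma 3 is a form of the first-entry argument of complex dynamics [QY], adapted to this setting in [Tr, Proposition 7.1]. The functions $u_n$ of §5 are the partial sums of the usual solution of the infinitesimal conjugacy equation; see for example [ALM]. Our dimension count and residue estimate are linear counterparts of the dimension count and the removability argument in [KN].

## 2. Discs and pieces

Sections 2 and 3 apply to any field satisfying the hypotheses on $K$. We will also use them over an extension of $K$.

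A *disc* is a set $B=D(a,r)=\{z\in K:|z-a|\le r\}$ with $r=\operatorname{rad}B\in|K^\times|$. Two discs are either disjoint or nested. Let $P=\sum b_j(z-a)^j$ be a nonconstant polynomial. We use the following standard facts; see [Be, Chapter 3].

**(D1)** The norm $\|P\|_B=\sup_B|P|=\max_j|b_j|r^j$ is multiplicative, so it extends to rational functions. The largest $j$ attaining the maximum is the number of zeros of $P$ in $B$.

**(D2)** The image $P(B)$ is a disc, and
$$\operatorname{rad}P(B)=\max_{j\ge1}|b_j|r^j .$$
The largest $j$ attaining this maximum is the degree $\deg_BP$ of $P:B\to P(B)$. For rational $\varphi$ we have $\|\varphi\circ P\|_B=\|\varphi\|_{P(B)}$. The preimage of a disc is a finite disjoint union of discs, each mapping onto it.

**(D3)** For rational $\varphi$,
$$\Big|\sum_{x\in B}\operatorname{Res}_x\varphi\Big|\le r\,\|\varphi\|_B .$$
Indeed, by partial fractions the sum is the coefficient of $(z-a)^{-1}$ in the Laurent expansion of $\varphi$ on a pole-free annulus $r<|z-a|<r'$. Cauchy's inequality bounds it by $\rho\|\varphi\|_{D(a,\rho)}$ for $r<\rho<r'$, and we let $\rho\to r$.

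**Lemma 1.** *Let $f$ be a polynomial of degree at least $2$.*

(a) *If $|\deg_Bf|=1$, then $\operatorname{rad}f(B)=\operatorname{rad}B\cdot\|f'\|_B$, and $B$ contains exactly $\deg_Bf-1$ critical points, counted with multiplicity.*

(b) *If $|\deg_Bf|=1$ for every disc $B$ containing a critical point, then $f$ is tame.*

*Proof.* Write $B=D(a,r)$ and $f=\sum b_j(z-a)^j$.

(a) Let $m=\deg_Bf$. Then $|jb_j|r^j\le|b_m|r^m=|mb_m|r^m$ for all $j\geq1$, with strict inequality for $j>m$. Apply (D1) to $f'$.

(b) Suppose $B$ contains no critical point. Let $\rho>r$ be the distance from $a$ to the nearest one. Factoring $f'$ shows that $\|f'\|_{D(a,\rho)}=|f'(a)|=|b_1|$. By (a), applied to $D(a,\rho)$, we have $|b_j|\rho^j\le|b_1|\rho$ for all $j\ge1$. Since $r<\rho$, it follows that $\deg_Bf=1$. ∎

Now let $f\in\mathrm{Poly}_d$. Fix $R\in|K^\times|$ larger than the absolute values of all its coefficients, so that $R>1$, and put $D_0=D(0,R)$. Then $|f(z)|=|z|^d$ for $|z|\ge R$. Hence $f^{-1}(D_0)\subsetneq D_0$, and a point escapes if and only if its orbit leaves $D_0$. Also $f^n(D_0)=D(0,R^{d^n})$ and $\deg_{D_0}f=d$. So if $f$ is tame, then $|d|=1$ and all critical points lie in $D_0$.

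A *piece of level $n$* is a disc $B$ with $f^n(B)=D_0$. By (D2), the pieces of level $n$ form a finite partition of $f^{-n}(D_0)$. Each piece of level $n+1$ is properly contained in a piece of level $n$. Every piece contains escaping points.

Let $r_n(f)$ be the largest radius of a piece of level $n$. Call $f$ *thin* if $r_n(f)\to0$. If $f$ is not thin, König's lemma gives $r>0$ and pieces $B_n$ of level $n$ such that
$$B_0\supset B_1\supset B_2\supset\cdots,\qquad \operatorname{rad}B_n\ge r. \tag{1}$$

The next lemma is our only use of the Berkovich line. It also shows that thinness does not depend on $R$.

**Lemma 2.** *$\mathcal J(f)\subset K$ if and only if $f$ is thin.*

*Proof.* A point of $\mathcal K(f)$ lies in the Berkovich disc associated with some piece of each level. If $f$ is thin, such a point has diameter $0$ and is therefore classical.

If $f$ is not thin, take pieces as in (1). The norms $\|\cdot\|_{B_n}$ decrease to a Berkovich point $x$ of diameter at least $r$. Since $\|f^m\|_{B_n}\le R$ for $n\ge m$, we have $x\in\mathcal K(f)$. Each Berkovich point $\|\cdot\|_{B_n}$ has unbounded orbit, so $x\in\mathcal J(f)\setminus K$. ∎

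## 3. Polynomials that are not thin

In this section $f\in\mathrm{Poly}_d$ is tame. Put $M=2^{d-1}$ and $\mu(B)=\log(R/\operatorname{rad}B)$.

**Lemma 3.** *If a disc $B$ contains an escaping point and $f^m(B)\subset D_0$, then $\mu(f^m(B))\le M\mu(B)$.*

*Proof.* For any disc $B'\supset B$ and any $i<j$,
$$f^i(B')\cap f^j(B')\neq\emptyset\quad\Longrightarrow\quad f^i(B')\subset f^j(B'). \tag{2}$$
Otherwise $f^{j-i}$ would map $f^i(B')$ into itself, and no point of $B'$ could escape.

We induct on $m$. The case $m=0$ holds because $\mu(B)\geq0$. Let $m\ge1$ and $x\in B$. The points $x,f(x),\dots,f^{m-1}(x)$ lie in $D_0$. Let $E\subset D_0$ be the smallest disc containing $f^m(B)$ and at least one of these points, say $f^j(x)$. Let $B^*\supset B$ be the disc with $f^m(B^*)=E$. By (2) we have $f^j(B^*)\subset E$, so the induction hypothesis gives
$$\mu(E)\le\mu(f^j(B^*))\le M\mu(B^*). \tag{3}$$

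Now let $B'$ be a disc with $B\subset B'\subsetneq B^*$. The discs $B',f(B'),\dots,f^{m-1}(B')$ are pairwise disjoint. Indeed, if two of them met, then by iterating we would find $i<m$ such that $f^i(B')$ meets $f^m(B')$. By (2), this gives $f^i(x)\in f^m(B')\subsetneq E$, contradicting the choice of $E$.

So the numbers $n_i$ of critical points in these discs satisfy $\sum n_i\le d-1$. By Lemma 1(a),
$$\deg_{B'}f^m=\prod(1+n_i)\le M.$$
By (D2), these degrees are the slopes of the piecewise affine function $\log\operatorname{rad}B'\mapsto\log\operatorname{rad}f^m(B')$. Hence
$$\mu(f^m(B))-\mu(E)\le M\big(\mu(B)-\mu(B^*)\big).$$
Adding (3) finishes the proof. ∎

**Proposition 4.** *Suppose that $f$ is tame and not thin. Then:*

(a) *no $g\in\mathrm{Poly}_d$ sufficiently close to $f$ is thin;*

(b) *some critical point of $f$ lies in a disc containing no escaping point.*

*Proof.* Take $B_n$ and $r$ as in (1), and put $\delta=R(r/R)^M$. By Lemma 3,
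$$\operatorname{rad}f^m(B_n)\ge\delta\qquad(0\le m\le n). \tag{4}$$

(a) Suppose $\|g-f\|_{D_0}<\delta$. Then the same $R$ serves for $g$. By (4) and (D2), $g$ maps $f^m(B_n)$ onto $f^{m+1}(B_n)$ for $m<n$. So each $B_n$ is also a piece of level $n$ for $g$.

(b) Suppose the assertion fails. Then no critical point lies in pieces of radius at least $\delta$ and of arbitrarily high level. Choose $N$ so that pieces of level at least $N$ and radius at least $\delta$ contain no critical point.

Let $n\ge N$. By (4) and Lemma 1(a), $f^{n-N}$ has degree $1$ on $B_n$, so it multiplies the radii of all subdiscs of $B_n$ by the same factor. Therefore $\operatorname{rad}B_{n+1}/\operatorname{rad}B_n$ is the ratio of the radii of a piece of level $N+1$ and the piece of level $N$ containing it. There are finitely many such ratios, all less than $1$. Thus $\operatorname{rad}B_n\to0$, contradicting (1). ∎

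**Proof of the "if" direction.** By (b), every map in the tame shift locus is thin. By (a), so is every tame map in its closure. Apply Lemma 2. ∎

## 4. The generic perturbation

Let $f\in\mathrm{Poly}_d$ be tame, with distinct critical points $\gamma_1,\dots,\gamma_k$ of multiplicities $\nu_1,\dots,\nu_k$. In the ring $A=K[T_1,\dots,T_k]$, put
$$c_i=\gamma_i+T_i\quad(i<k),\qquad c_k=\gamma_k-\frac1{\nu_k}\sum_{i<k}\nu_iT_i .$$
Define $F\in A[z]$ by
$$F'(z)=d\prod_{i=1}^k(z-c_i)^{\nu_i},\qquad F(0)=f(0)+T_k .$$
This polynomial is monic, and it is centered because $\sum\nu_ic_i=\sum\nu_i\gamma_i=0$. Substituting $t\in K^k$ for $T$ gives $f_t\in\mathrm{Poly}_d$, with $f_0=f$.

For $n\ge1$, the element $F^n(c_i)$ has degree $d^{n-1}$ in $T_k$, whereas no $c_j$ involves $T_k$. Thus
$$F^n(c_i)\ne c_j\qquad\text{for all } i,j \text{ and all } n\ge1. \tag{5}$$

For $\varepsilon\in|K^\times|$, give $A$ the Gauss absolute value
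$$\Big|\sum_I a_IT^I\Big|=\max_I|a_I|\,\varepsilon^{I_1+\dots+I_k}.$$
Thus $|P(t)|\le|P|$ whenever $P\in A$ and $|t|:=\max|t_i|\le\varepsilon$. Extend this absolute value to an algebraic closure of the fraction field of $A$, and let $L$ be the completion. Then $L$ satisfies the same hypotheses as $K$. We regard $F$ as a single polynomial over $L$, with distinct critical points $c_1,\dots,c_k$.

**Lemma 5.** *If $\varepsilon$ is small enough, then $F$ and all $f_t$ with $|t|\le\varepsilon$ are tame, and their coefficients have absolute value less than $R$.*

*Proof.* The claim about $R$ is clear. Consider $F(c_i+w)-F(c_i)\in A[w]$. Its coefficients in degrees at most $\nu_i$ vanish identically, and those in degrees $\nu_i+1$ and $d$ are nonzero at $T=0$. For small $\varepsilon$, a coefficient that is nonzero at $T=0$ has the same absolute value at $0$, at $t$, and in $L$. The remaining coefficients are as small as we wish. So the Newton polygon is the same for $f$, for $f_t$ and for $F$.

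By (D2), the abscissae of its vertices are exactly the degrees on the discs containing the $i$-th critical point. Lemma 1(b) now applies. ∎

Fix any such $\varepsilon$. The following proposition, proved in §5, is the main step.

**Proposition 6.** *If $F$ is thin, then all its critical points escape.*

**Proof of the "only if" direction.** Suppose $\mathcal J(f)\subset K$, so that $f$ is thin.

We first show that $F$ is thin. If not, Proposition 4(b), applied over $L$, gives $i$ and $\rho>0$ such that $|F^n(c_i+w)|\le R$ for all $n$ and all $|w|\le\rho$. For $w\in K$, the element $F^n(c_i+w)$ belongs to $A$, and evaluating it at $T=0$ gives $|f^n(\gamma_i+w)|\le R$. So some disc about $\gamma_i$ contains no escaping point of $f$. This disc lies in a piece of every level, contradicting the thinness of $f$.

By Proposition 6, there is an $n$ such that the elements $P_i=F^n(c_i)\in A$ all satisfy $|P_i|>R$. Choose $\eta\in K$ with $|\eta|=\varepsilon$. Scale each polynomial $P_i(\eta S)$ so that its largest coefficient has absolute value $1$, and let $Q(S)$ be the product of their reductions. Then $Q$ is a nonzero polynomial over the residue field of $K$.

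Suppose that $|t|\le\varepsilon$ and that the reduction of $t/\eta$ is not a zero of $Q$. Then
$$|f_t^n(c_i(t))|=|P_i(t)|=|P_i|>R\qquad(1\le i\le k),$$
so $f_t$ is in the tame shift locus. Such $t$ exist because the residue field is infinite. Letting $\varepsilon\to0$ completes the proof. ∎

## 5. Proof of Proposition 6

### A bounded vector field

For $\tau\in L^k$, consider the derivation $\partial=\sum_j\tau_j\,\partial/\partial T_j:A\to L$. From the definition of the Gauss absolute value,
$$|\partial a|\le|a|\quad\text{for all } a\in A,\qquad\text{provided } |\tau|\le\varepsilon. \tag{6}$$

Let $\dot F\in L[z]$ be obtained by applying $\partial$ to the coefficients of $F$. Since $F$ is monic and centered, $\deg\dot F\le d-2$. Moreover, $\dot F\neq0$ when $\tau\ne0$. This follows from the formulas
$$\dot F(0)=\tau_k,\qquad \frac{(\dot F)'}{F'}=-\sum_{i=1}^k\frac{\nu_i\,\partial c_i}{z-c_i},\qquad \partial c_i=\tau_i\quad(i<k).$$

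Define rational functions $u_n\in L(z)$, depending linearly on $\tau$, by
$$u_0=0,\qquad u_n=-\sum_{j=0}^{n-1}\frac{\dot F\circ F^j}{(F^{j+1})'} . \tag{7}$$
Informally, $u_n(z)$ is the velocity at which $z$ must move to keep $F^n(z)$ fixed when the parameter moves with velocity $\tau$. The chain rule gives
$$u_{j+n}=u_j+\frac{u_n\circ F^j}{(F^j)'} . \tag{8}$$
In particular, $F'u_{n+1}=u_n\circ F-\dot F$.

For $a\in A$, write $F(z)=F(a)+\sum_{l\ge1}b_l(z-a)^l$, with $b_l\in A$. Applying $\partial$ gives
$$\dot F=\partial(F(a))+\sum_{l\ge1}(\partial b_l)(z-a)^l-F'\,\partial a.$$
Therefore
$$F'\cdot(u_{n+1}-\partial a)=\big(u_n\circ F-\partial(F(a))\big)-\sum_{l\ge1}(\partial b_l)(z-a)^l . \tag{9}$$

**Lemma 7.** *Suppose $|\tau|\le\varepsilon$. If $B\subset L$ is a disc with $0\in F^n(B)$, then*
$$\|u_n-\partial a\|_B\le\|z-a\|_B\qquad\text{for all } a\in A.$$

*Proof.* For $n=0$ we have $0\in B$, so $|\partial a|\le|a|\le\|z-a\|_B$.

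Assume the lemma for $n$, and let $0\in F^{n+1}(B)$. If $\|z-c_i\|_B\le\|z-a\|_B$, then (6) gives
$$|\partial a-\partial c_i|\le|a-c_i|\le\|z-a\|_B,$$
so the required inequality for $c_i$ implies the one for $a$. We may therefore assume that
$$\rho:=\|z-a\|_B\le\|z-c_i\|_B\qquad\text{for all } i.$$

The disc $B'=D(a,\rho)$ contains $B$. By this assumption, $\|z-c_i\|_{B'}=\|z-c_i\|_B$ for all $i$, and so $\|F'\|_{B'}=\|F'\|_B$. Since $F$ is tame, Lemma 1(a) gives
$$\sigma:=\max_{l\ge1}|b_l|\rho^l=\operatorname{rad}F(B')=\rho\,\|F'\|_B .$$

By (6), the last sum in (9) has norm at most $\sigma$ on $B$. By the induction hypothesis for the disc $F(B)$ and the element $F(a)\in A$,
$$\|u_n\circ F-\partial(F(a))\|_B\le\|z-F(a)\|_{F(B)}=\|F-F(a)\|_B\le\sigma .$$
Hence (9) gives $\|u_{n+1}-\partial a\|_B\le\sigma/\|F'\|_B=\rho$. ∎

### Choosing the direction

Suppose now that $F$ is thin, but that fewer than $k$ of its critical points escape. For each escaping $c_i$, put
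$$v_i=F(c_i),\qquad e_{i,m}=u_m(v_i)-\partial v_i .$$
By (5), the orbit $y_j=F^j(v_i)$ contains no critical point, so $u_m$ is regular at $v_i$.

The $j$-th summand of (7) at $v_i$ is
$$\frac{\dot F(y_j)}{F'(y_j)}\cdot\frac1{(F^j)'(v_i)} .$$
The first factor tends to $0$ because $y_j\to\infty$ and $\deg\dot F<\deg F'$. The second is bounded because $|F'(y_j)|>1$ for large $j$. Since $L$ is complete and non-Archimedean, $\lim_m e_{i,m}$ exists.

These limits are linear forms in $\tau\in L^k$, and there are fewer than $k$ of them. So we can fix $\tau\ne0$, scaled so that $|\tau|\le\varepsilon$, such that
$$\lim_{m\to\infty}e_{i,m}=0\qquad\text{for every escaping } c_i. \tag{10}$$

### Summing residues

Write the leading term of $\dot F$ as $\alpha z^{d-2-s}$, with $\alpha\ne0$ and $s\ge0$. At infinity, the $j$-th summand of (7) has leading exponent $1-(s+2)d^j$, so the summand with $j=0$ dominates. Thus, for every $N\ge1$,
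$$z^su_N(z)=-\frac{\alpha}{d}\,z^{-1}+O(z^{-2}).$$
The residue theorem for rational functions gives
$$\sum_{x\in L}\operatorname{Res}_x(z^su_N)=-\frac\alpha d . \tag{11}$$

Fix $n$, let $N>n$, and split this sum in two.

*Poles inside the pieces of level $n$.* If $B$ is such a piece, then $0\in F^N(B)$. Lemma 7 with $a=0$ gives $\|z^su_N\|_B\le R^{s+1}$. By (D3) and the ultrametric inequality, the total contribution of all these pieces to (11) has absolute value at most $R^{s+1}r_n(F)$.

*Poles outside the pieces of level $n$.* By (7), such a pole $x$ satisfies $F^j(x)=c_i$ for some $i$ and $j$. Since $F^n(x)\notin D_0$ and $c_i\in D_0$, the critical point $c_i$ escapes and $j<n$. So these poles lie in a finite set independent of $N$.

Take $a=c_i$ in (9), so that $b_1=\dots=b_{\nu_i}=0$. Near $c_i$ we obtain, for every $m$,
$$F'\cdot(u_{m+1}-\partial c_i)=e_{i,m}+O\big((z-c_i)^{\nu_i+1}\big).$$
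Since $F'$ vanishes to order $\nu_i$ at $c_i$, the function $u_{m+1}-e_{i,m}/F'$ is regular there.

By (5), none of the points $F^l(x)$ with $l<j$ is critical. So $u_j$ and $1/(F^j)'$ are regular at $x$. Taking $m=N-j-1$ and using (8), we find that
$$u_N-\frac{e_{i,N-j-1}}{(F^{j+1})'}$$
is regular at $x$. Consequently
$$\operatorname{Res}_x(z^su_N)=e_{i,N-j-1}\cdot\operatorname{Res}_x\frac{z^s}{(F^{j+1})'},$$
which tends to $0$ as $N\to\infty$, by (10).

Letting $N\to\infty$ in (11), we conclude that
$$0<|\alpha/d|\le R^{s+1}r_n(F)\qquad\text{for every } n.$$
This contradicts the thinness of $F$. Proposition 6 is proved, and with it the Theorem. ∎

## References

[ALM] A. Avila, M. Lyubich and W. de Melo, *Regular or stochastic dynamics in real analytic families of unimodal maps*, Invent. Math. 154 (2003), 451–550.

[Be] R. L. Benedetto, *Dynamics in One Non-Archimedean Variable*, Graduate Studies in Mathematics 198, American Mathematical Society, 2019.

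[HNW] L.-C. Hsia, H. Nie and C. Wu, *Type II cycles of non-Archimedean polynomials: realization and applications*, arXiv:2612.14431.

[Ki] J. Kiwi, *Puiseux series polynomial dynamics and iteration of complex cubic polynomials*, Ann. Inst. Fourier 56 (2006), 1337–1404.

[KN] J. Kiwi and H. Nie, *The basin of infinity of tame polynomials*, arXiv:2208.14900.

[QY] W. Qiu and Y. Yin, *Proof of the Branner–Hubbard conjecture on Cantor Julia sets*, Sci. China Ser. A 52 (2009), 45–65.

[Tr] E. Trucco, *Wandering Fatou components and algebraic Julia sets*, Bull. Soc. Math. France 142 (2014), 411–464; arXiv:0909.4528.
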